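\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{9pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Rainbow induced paths and chromatic number:\\ a polynomial gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aravind conjectured that every properly coloured triangle-free graph with chromatic number $k$ has a
$k$-vertex induced path whose vertices all have different colours. We show that this fails by a
polynomial factor: there are examples in which every such path has $O(k^{0.721})$ vertices, and they
can be chosen to have no short odd cycles. The analogous conjecture for $K_r$-free graphs also fails by a
polynomial factor, for every $r\ge 3$. We also give a negative answer to a question of Scott and Seymour
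about induced paths in graphs covered by stable sets.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $\chi(G)$ for the chromatic number of $G$, $\omega(G)$ for
its clique number, and $G[X]$ for the subgraph induced on $X$. The {\em length} of a path or walk is its number of edges.
A {\em colouring} assigns positive integers to
the vertices so that adjacent vertices receive different values; any number of colours may be used.
A {\em coloured graph} is a graph together with a colouring, and a subgraph is {\em rainbow} if no two of its
vertices have the same colour.

Two classical theorems find a path with $\chi(G)$ vertices in a triangle-free coloured graph $G$. The theorem
of Gallai~\cite{gallai} and Roy~\cite{roy} finds one that is rainbow, and a theorem of
Gy\'arf\'as~\cite{gyarfas} finds one that is induced. Aravind (see~\cite{babu}) proposed that a single path can have both properties:

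\begin{thm}\label{aravind}
{\bf Conjecture:} Every triangle-free coloured graph $G$ has a rainbow induced path with $\chi(G)$ vertices.
\end{thm}

Babu, Basavaraju, Chandran and Francis~\cite{babu} proved this when the girth is at least $\chi(G)$. For girth at least
five, Gy\'arf\'as and S\'ark\"ozy~\cite{gs} showed that there is a rainbow induced path whose length tends to infinity with
$\chi(G)$, and Basavaraju, Chandran, Francis and Murali~\cite{basavaraju} found one with $\Omega(\chi(G)^{1/2})$ vertices.
The first result with no hypothesis on girth is due to Scott and Seymour~\cite{rainbow}:

\begin{thm}\label{ss}
For all integers $\kappa,s\ge 1$, the chromatic number is bounded on the class of coloured graphs that have clique number at most $\kappa$ and
no rainbow induced path with more than $s$ vertices.
\end{thm}

Let $c(\kappa,s)$ be the largest chromatic number of a graph in this class; so \ref{aravind} says that $c(2,s)\le s$.
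Aravind, Gupta and Mathew~\cite{agm} recently improved the bound from~\cite{rainbow}, showing that every triangle-free
coloured graph has a rainbow induced path with $(\log \chi(G))^{1/2-o(1)}$ vertices. Scott and Seymour doubted
\ref{aravind}, but it is listed as open in~\cite{agm}, and we know of no published counterexample.

We will show that \ref{aravind} is false, and that it stays false if $\chi(G)$ is replaced by any constant multiple of $\chi(G)$,
or even by $\chi(G)^{3/4}$. Throughout, let
$$\rho=\frac{3+\sqrt5}{2},\qquad \alpha=\frac{\log 2}{\log\rho}=0.7202\ldots.$$
Our main result is the following.

\begin{thm}\label{main}
For all integers $k\ge 1$ and $g\ge 3$, there is a coloured graph with chromatic number $k$, and with no odd cycle of length at most $g$,
in which every rainbow induced path has fewer than $11k^{\alpha}$ vertices.
\end{thm}

Gy\'arf\'as~\cite{gyarfas} proved more generally that if $\omega(G)\le\kappa$ and no induced path of $G$ has more than $s$ vertices, then
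$\chi(G)\le s^{\kappa-1}$. Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel~\cite{structure}
conjectured that the same bound holds for rainbow induced paths, that is, $c(\kappa,s)\le s^{\kappa-1}$. Since $1/\alpha>1.38$,
our second result shows that the exponent is wrong for every $\kappa\ge2$.

\begin{thm}\label{cliques}
For every integer $\kappa\ge 2$ there exists $\varepsilon>0$ such that $c(\kappa,s)\ge \varepsilon s^{\kappa-2+1/\alpha}$ for all $s\ge 1$.
\end{thm}

Scott and Seymour~\cite{rainbow} also asked whether, for triangle-free graphs, \ref{ss} survives when the colour classes are allowed to overlap. Suppose that the vertex set is the
union of a family $\mathcal{A}$ of stable sets, and the chromatic number is large. Must there be an $s$-vertex induced path $P$
such that every vertex of $P$ belongs to a member of $\mathcal{A}$ that contains no other vertex of $P$? One ingredient of our
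construction shows that the answer is no for all $s\ge 3$.

\begin{thm}\label{cover}
For all integers $k,g\ge 4$ there is a graph $G$ with girth more than $g$ and $\chi(G)\ge k$, and a family $\mathcal{A}$ of stable sets
with union $V(G)$, such that for every three-vertex path of $G$, one of its ends belongs only to members of $\mathcal{A}$ that also contain
the other end.
\end{thm}

The construction for \ref{main} is recursive. We link many copies of smaller examples in such a way that their chromatic numbers add.
Each copy has a special colour, its ``key'', and certain of its neighbours are required to have this colour, which limits how a rainbow path can pass through it.
Where a link is restricted by a key on one side only, there is room to add chords. These ensure that a path
crossing the link gets only half as far inside the copy as it otherwise might. This alone gains nothing, because the path can have two such halves, running in
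opposite directions. So we also use links that are restricted on both sides, where the path cannot turn round. With the right mixture, the length of the path
roughly doubles at each step of the recursion, while the chromatic number is multiplied by about $\rho=2.618\ldots$.

Two of the underlying ideas come from the paper of Kierstead and Trotter~\cite{kt} (see also~\cite{survey}). The keys generalize their colouring of the shift graph
of triples, in which each neighbourhood contains only two colours. They also destroyed induced directed paths, without making triangles, by adding edges
between vertices joined by odd paths. The Ramsey argument in the next section is modelled on the standard one for shift graphs~\cite{eh}.

We prove \ref{main} in the next two sections, and \ref{cliques} and \ref{cover} in the two after that.

\section{Adding chromatic numbers}

Let $i,j$ be distinct nonzero integers. We say that $i$ {\em points to} $j$ if either $i>0$ and $j<i$, or $i<0$ and $j>i$. Thus:
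\begin{itemize}
\item if $i,j$ have opposite signs, then each points to the other; and
\item if $i,j$ have the same sign, then the one with larger absolute value points to the other, and not conversely.
\end{itemize}

Let $I$ be a finite nonempty set of nonzero integers, and for each $i\in I$ let $(H_i,\phi_i)$ be a non-null coloured graph.
A {\em sum} of these graphs is a coloured graph $(T,\phi)$, together with a partition of $V(T)$ into sets called {\em blocks}. Each block $B$
has a {\em type} in $I$ and a {\em key} $k(B)$, a positive integer, and we require the following.
\begin{itemize}
\item If $B$ has type $i$, then $T[B]$ is a copy of $H_i$, coloured by $\phi_i$ with the colours renamed injectively; and no vertex of $B$ has colour $k(B)$.
\item There are no edges between distinct blocks of the same type.
\item Let $u\in A$ and $v\in B$, where $A,B$ are blocks with distinct types $i,j$ respectively. Then $u,v$ are adjacent if and only if both the following hold:
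if $i$ points to $j$ then $\phi(v)=k(A)$; and if $j$ points to $i$ then $\phi(u)=k(B)$.
\end{itemize}

\begin{thm}\label{sum}
With notation as above, there is a sum $(T,\phi)$ with $\chi(T)\ge \sum_{i\in I}\chi(H_i)$.
\end{thm}
\Proof
Choose $m$ such that each $\phi_i$ takes values in $\{1,\ldots,m\}$, and let $N$ be a large integer. For each $i\in I$ and each sequence
$a=(a_0,\ldots,a_m)$ of integers with $1\le a_0<\cdots<a_m\le N$, take a block $B(i,a)$ of type $i$, inducing a copy of $H_i$.
\begin{itemize}
\item If $i>0$, the key is $a_0$, and the colours $1,\ldots,m$ are renamed $a_1,\ldots,a_m$.
\item If $i<0$, the key is $a_m$, and the colours $1,\ldots,m$ are renamed $a_0,\ldots,a_{m-1}$.
\end{itemize}
Add edges between blocks as prescribed in the definition of a sum, forming $(T,\phi)$. For each edge between distinct blocks, the colour of
one end is the key of the block containing the other, and so the two ends have different colours. Hence $(T,\phi)$ is a sum.

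Suppose that $T$ has a colouring $\psi$ with values in $\{1,\ldots,c\}$, where $c<\sum_{i\in I}\chi(H_i)$. The {\em pattern} of a sequence $a$ records, for each $i\in I$ and
each $v\in V(H_i)$, the value of $\psi$ on the copy of $v$ in $B(i,a)$. The number of possible patterns is bounded independently of $N$. By Ramsey's theorem, if $N$ is
large enough, there exist $p_0<\cdots<p_{2m+1}$ such that all their subsequences with $m+1$ terms have the same pattern. This pattern gives a colouring
$\psi_i$ of $H_i$ for each $i\in I$.

Let $i,j\in I$ with $i<j$, and let $u\in V(H_i)$ and $v\in V(H_j)$. Put $x=p_{\phi_i(u)}$ and $y=p_{m+\phi_j(v)}$, and define
$$a=\begin{cases}(p_1,\ldots,p_m,y)&\text{if } i<0,\\ (p_0,p_1,\ldots,p_m)&\text{if } i>0,\end{cases}
\qquad
a'=\begin{cases}(x,p_{m+1},\ldots,p_{2m})&\text{if } j>0,\\ (p_{m+1},\ldots,p_{2m},p_{2m+1})&\text{if } j<0.\end{cases}$$
The copy of $u$ in $B(i,a)$ has colour $x$, and the copy of $v$ in $B(j,a')$ has colour $y$. If $i$ points to $j$, then $i<0$ and
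the key of $B(i,a)$ is $y$. If $j$ points to $i$, then $j>0$ and the key of $B(j,a')$ is $x$. So these two copies are adjacent, and therefore
$\psi_i(u)\ne\psi_j(v)$.

Consequently the colourings $\psi_i\;(i\in I)$ use pairwise disjoint sets of colours, contrary to the bound on $c$. This proves \ref{sum}.~\bbox

\section{The proof}

A sum usually has many triangles. We will remove them with the following case of the ``sparse incomparability lemma'' of Ne\v{s}et\v{r}il and R\"odl~\cite{nr}.
(A {\em homomorphism} from $R$ to $T$ is a map from $V(R)$ to $V(T)$ that takes adjacent vertices to adjacent vertices.)

\begin{thm}\label{sparse}
For every graph $T$ and every integer $\ell$, there is a graph $R$ with no cycle of length at most $\ell$, such that $\chi(R)=\chi(T)$ and there is a homomorphism from $R$ to $T$.
\end{thm}

We will then add edges to $R$ to destroy its long rainbow induced paths. Each new edge will join the ends of an odd walk of $R$ of bounded length,
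where the bound does not depend on $R$. This is what will keep the odd cycles long.

For the induction we need a second, more restricted kind of path. Suppose that every vertex $v$ of a graph has been given an integer {\em height} $h(v)$.
A path with vertices $v_1,\ldots,v_p$ in order is {\em peaked at $v_1$} if $h(v_j)\le h(v_1)$ for all odd $j$. In that case every subpath
starting at $v_1$ is also peaked at $v_1$, and no two consecutive vertices of the path are both higher than $v_1$.

Define $f_0=1$, and for $n\ge 1$ let
$$f_n=2f_{n-1}+\sum_{0\le j\le n-2}f_j.$$
For $n\ge0$ let $b_n=2^{n+1}-1$. The main step is the next lemma.

\begin{thm}\label{induction}
For every integer $n\ge0$ there is a coloured graph $(T_n,\phi_n)$ with $\chi(T_n)\ge f_n$, a map $h_n:V(T_n)\to\{1,\ldots,3^n\}$, and an integer $\lambda_n\ge1$,
with the following property. Let $\pi$ be a homomorphism from a graph $R$ to $T_n$, and give each $v\in V(R)$ the colour $\phi_n(\pi(v))$ and the
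height $h_n(\pi(v))$. Then edges can be added to $R$ to make a graph $G$ such that:
\begin{itemize}
\item the ends of each edge of $G$ have different colours, and are joined in $R$ by a walk of odd length at most $\lambda_n$;
\item every rainbow induced path of $G$ has at most $2b_n$ vertices; and
\item every rainbow induced path of $G$ that is peaked at one of its ends has at most $b_n$ vertices.
\end{itemize}
\end{thm}
\Proof
We use induction on $n$. Let $T_0$ have one vertex, and let $\lambda_0=1$. Then $R$ has no edges, and we may take $G=R$. So we assume that $n\ge1$. Put $b=b_{n-1}=2^n-1$;
thus $b_n=2b+1$.

Let $I=\{1,2\}\cup\{-j:1\le j\le n-1\}$. Define $d(1)=d(2)=n-1$, and $d(-j)=j-1$ for $1\le j\le n-1$. Let $(T_n,\phi_n)$ be a sum of the coloured graphs
$H_i=T_{d(i)}\;(i\in I)$, chosen as in \ref{sum}. Then $\chi(T_n)\ge f_n$. If $v$ lies in a block of type $i$ and is a copy of the vertex $w$ of $T_{d(i)}$, define
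$$h_n(v)=h_{d(i)}(w)+\begin{cases}2\cdot3^{n-1}&\text{if } i=1,\\ 3^{n-1}&\text{if } i=2,\\ 0&\text{if } i<0.\end{cases}$$
So vertices of type $1$ are higher than vertices of type $2$, and these are higher than vertices of negative type. Let $\lambda=\max(\lambda_0,\ldots,\lambda_{n-1})$ and
$\lambda_n=1+2b\lambda\cdot 3^{n-1}$.

Now let $R$ and $\pi$ be given. A {\em cell} is a nonempty set of the form $\pi^{-1}(B)$ where $B$ is a block, and it inherits the type and key of $B$.
If $X$ is a cell of type $i$, then $\pi$ gives a homomorphism from $R[X]$ to $T_{d(i)}$; let $G_X$ be the graph with vertex set $X$ given by the inductive hypothesis.
Within $X$, the colours have only been renamed, and the heights have only been shifted by a constant. So every rainbow induced path of $G_X$ has at most $2b_{d(i)}\le 2b$ vertices, and at most
$b_{d(i)}$ if it is peaked at an end.

For $v,v'$ in a cell $X$, we say that $v'$ is {\em reachable} from $v$ if there is a sequence $v=x_0,x_1,\ldots,x_t=v'$ in $X$, with $t\ge 0$ and with strictly
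increasing heights, such that every two consecutive terms are joined by a path of $G_X$ of even length less than $2b$. Let $G$ be the graph with vertex set $V(R)$
and the following edges:
\begin{itemize}
\item the edges of $R$, and the edges of $G_X$ for each cell $X$;
\item for each edge $uv$ of $R$ such that the types of $u,v$ have the same sign, and the type of $v$ has larger absolute value, all edges $uv'$
such that $v'$ is reachable from $v$. We call these {\em shortcuts}.
\end{itemize}
Thus $G[X]=G_X$ for each cell $X$.
\\
\\
(1) {\em Let $uv$ be an edge of $G$, where $u,v$ lie in different cells. Then $u,v$ have different types, and if the type of $v$ points to the type of $u$, then the colour of $u$ is
the key of the cell containing $v$. Moreover, $G$ satisfies the first bullet of the lemma.}
\\
\\
For edges of $R$, the first assertion follows from the definition of a sum. Consider a shortcut $uv'$ obtained from an edge $uv$ of $R$. The type of $u$ does not point to the
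type of $v'$; and since $v,v'$ lie in the same cell, the colour of $u$ is the key of this cell. So the first assertion holds for shortcuts too. No cell contains a vertex whose colour is its key,
and so the ends of every edge between cells have different colours. For edges inside cells, the first bullet holds by induction.

It remains to find an odd walk for a shortcut $uv'$ as above. A sequence showing that $v'$ is reachable from $v$ has at most $3^{n-1}$ terms, because its heights are distinct.
So $v,v'$ are joined in $G_X$ by a walk of even length at most $2b\cdot3^{n-1}$, where $X$ is their cell. Replace each edge of this walk by an odd walk of $R$ of length at most $\lambda$, and add the edge
$uv$. We obtain an odd walk of $R$ between $u,v'$ of length at most $\lambda_n$. This proves (1).

\bigskip

Let $P$ be a rainbow induced path of $G$. A {\em segment} is a maximal subpath of $P$ contained in one cell, and its type is the type of that cell. By (1), consecutive
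segments have different types. If $S,S'$ are consecutive segments, in either order, we say that $S$ {\em points to} $S'$ if the type of $S$ points to the type of $S'$.
A segment of type $i$ has at most $2b_{d(i)}$ vertices, and often we can halve this bound.
\\
\\
(2) {\em Each segment points to at most one other. If a segment $S$ of type $i$ points to a segment whose type has the same sign as $i$, then $S$ has at most $b_{d(i)}$ vertices.}
\\
\\
If $S$ points to two segments, then by (1) the vertices of $P$ immediately before and after $S$ have the same colour, which is impossible. For the second assertion, let $S$ lie in the cell $X$, and let
$S$ point to $S'$, whose type has the same sign as $i$ and therefore smaller absolute value. Let $S$ have vertices $v_1,\ldots,v_p$ in order, where $v_1$ is adjacent in $P$ to $u\in V(S')$.
The edge $uv_1$ is either an edge of $R$ or a shortcut. In either case there exists $v\in X$ such that $uv\in E(R)$ and $v_1$ is reachable from $v$.

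Suppose that $v_j$ is higher than $v_1$ for some odd $j$. Then $j\ge3$, and the subpath of $S$ between $v_1,v_j$ has even length less than $2b$. Hence $v_j$ is reachable from $v$, and so $u,v_j$ are adjacent in $G$,
contradicting that $P$ is induced. Thus $S$ is peaked at $v_1$, and the bound follows. This proves (2).

\bigskip

An {\em arm} is a nonempty sequence of consecutive segments, read along $P$ in one direction or the other, whose types all have the same sign and have strictly increasing absolute values.
The arm is {\em positive} or {\em negative} according to this sign.
\\
\\
(3) {\em Either $P$ is the union of two arms of the same sign that run in opposite directions from a common first segment, or $P$ is the union of a positive arm and a negative arm
whose first segments are consecutive.}
\\
\\
Let the segments be $S_1,\ldots,S_q$ in order. Suppose that $S_t$ points to $S_{t+1}$, and $t>1$. By (2), $S_t$ does not point to $S_{t-1}$. Hence the types of $S_{t-1},S_t$ have the same sign,
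the first has larger absolute value, and $S_{t-1}$ points to $S_t$. Repeating this, we see that if $S_t$ points to $S_{t+1}$ then $(S_t,S_{t-1},\ldots,S_1)$ is an arm. Similarly, if $S_{t+1}$ points to $S_t$ then
$(S_{t+1},\ldots,S_q)$ is an arm.

If two consecutive segments have types of opposite signs, then each points to the other, and the second outcome holds. Otherwise, choose a segment whose type has minimum absolute value.
Each segment next to it points to it, and the first outcome holds. This proves (3).
\\
\\
(4) {\em A positive arm has at most $3b$ vertices, and a negative arm has at most $b-1$ vertices.}
\\
\\
In an arm, every segment except the first points to its predecessor, and so satisfies the stronger bound of (2). Thus a positive arm has at most $2b+b$ vertices. Since $b_{d(-j)}=2^j-1$, a negative arm whose first segment has
type $-j$ has at most
$$2(2^j-1)+\sum_{j<l\le n-1}(2^l-1)\le (2^{j+1}-2)+(2^n-2^{j+1})=b-1$$
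vertices. This proves (4).

\bigskip

We can now bound $|V(P)|$, using (3) and (4). If all segments have negative type, then $|V(P)|\le 2b-2$. If both signs occur, then $|V(P)|\le 3b+(b-1)$. If all segments have positive type, then their
sequence of types is one of
$$(1),\quad (2),\quad (1,2),\quad (2,1),\quad (2,1,2),$$
and by (2), $|V(P)|\le b+2b+b$. In every case $|V(P)|\le 4b\le 2b_n$, which proves the second bullet of the lemma.

Finally, suppose that $P$ is peaked at an end $v$. We read $P$ starting from $v$, and must show that $|V(P)|\le 2b+1$.

Assume first that $v$ has negative type. If all segments have negative type, we have seen that $|V(P)|\le 2b-2$. Otherwise $P$ is the union of a negative arm and a positive arm. Every vertex of the positive arm is higher than $v$,
so this arm has only one vertex, and $|V(P)|\le b$.

Now assume that $v$ has positive type. The first segment is peaked at $v$, and so has at most $b$ vertices. Also, if $v$ has type $2$, then a segment of type $1$ has only one vertex, because all its vertices are higher than $v$.
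If all segments have positive type, then for the five sequences displayed above, $|V(P)|$ is at most
$$b,\quad b,\quad 2b,\quad b+1,\quad 2b+1$$
respectively, again using (2). If both signs occur, then $P$ begins with its positive arm, read backwards. The sequence of types in this part of $P$ is $(1)$, $(2)$ or $(2,1)$, and so this part has at most $b+1$ vertices.
By (4), $|V(P)|\le (b+1)+(b-1)=2b$. Hence the third bullet holds. This proves \ref{induction}.~\bbox

We deduce a more precise form of \ref{main}.

\begin{thm}\label{explicit}
For all integers $n\ge0$ and $g\ge3$, there is a coloured graph $G$ with $\chi(G)\ge f_n$, and with no odd cycle of length at most $g$, in which every rainbow induced path has at most $2^{n+2}-2$ vertices.
\end{thm}
\Proof
Let $T_n,\lambda_n$ be as in \ref{induction}. By \ref{sparse}, there is a graph $R$ with no cycle of length at most $g\lambda_n$, with $\chi(R)\ge f_n$, and with a homomorphism to $T_n$. Let $G$ be the coloured graph given by \ref{induction}.
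Then $\chi(G)\ge\chi(R)\ge f_n$, and every rainbow induced path of $G$ has at most $2b_n=2^{n+2}-2$ vertices.

Suppose that $G$ has an odd cycle of length at most $g$. Replacing each of its edges by an odd walk of $R$ of length at most $\lambda_n$, we obtain a closed walk of $R$ of odd length at most $g\lambda_n$.
But every closed walk of odd length contains an odd cycle, contrary to the choice of $R$. This proves \ref{explicit}.~\bbox

We have $f_0=1$ and $f_1=2$, and subtracting consecutive instances of the recurrence gives $f_n=3f_{n-1}-f_{n-2}$ for $n\ge2$. So $f_0,f_1,\ldots$ are the alternate Fibonacci numbers
$$1,\ 2,\ 5,\ 13,\ 34,\ 89,\ 233,\ 610,\ldots.$$
For instance, $n=7$ gives a triangle-free coloured graph with chromatic number at least $610$ in which no rainbow induced path has more than $510$ vertices.

\bigskip

\noindent{\bf Proof of \ref{main}.}\ \
We may assume that $k\ge2$. Solving the recurrence gives
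$$f_n=\frac{\rho^{n+1/2}+\rho^{-n-1/2}}{\sqrt5}>0.72\,\rho^n.$$
Choose $n$ minimum with $f_n\ge k$. Then $n\ge 1$ and $k>f_{n-1}>0.72\,\rho^{n-1}$. Since $\rho^\alpha=2$ and $0.72^{\alpha}>3/4$, it follows that
$k^\alpha>\frac34\cdot 2^{n-1}$, and so $2^{n+2}<11k^\alpha$. Take $G$ as in \ref{explicit}, and delete vertices one at a time until the chromatic number is exactly $k$. This proves \ref{main}.~\bbox

\section{Larger cliques}

Evidently $c(\kappa,s)$ is positive, and nondecreasing in both arguments. When triangles are permitted we can use a sum directly, without \ref{sparse}.

\begin{thm}\label{pascal}
For all integers $\kappa\ge2$ and $s\ge1$,
$$c(\kappa,s+2)\ge c(\kappa,s)+c(\kappa-1,s+2).$$
\end{thm}
\Proof
Let $H_1,H_2$ be coloured graphs attaining $c(\kappa,s)$ and $c(\kappa-1,s+2)$ respectively. Apply \ref{sum} with $I=\{1,2\}$, obtaining a sum $T$ with $\chi(T)\ge\chi(H_1)+\chi(H_2)$.
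Since $1$ does not point to $2$, a vertex of type $1$ is adjacent to every vertex of a block $B$ of type $2$ if its colour is $k(B)$, and otherwise has no neighbour in $B$.

A clique of $T$ meets at most one block of each type. If it meets a block of type $2$, then its vertices of type $1$ all have the same colour, and so there is at most one of them. Hence $\omega(T)\le\kappa$.

Let $P$ be a rainbow induced path of $T$. If its vertices all have the same type, then it lies in one block and has at most $s+2$ vertices. Otherwise, let $S$ be a maximal subpath of $P$ with all vertices of type $2$.
Then $S$ lies in one block $B$. Some vertex of $P$ of type $1$ has a neighbour in $S$, and is therefore adjacent to all of $S$; so $S$ has only one vertex. This vertex is an end of $P$, since its neighbours
of type $1$ all have colour $k(B)$. So the vertices of $P$ of type $1$ form a subpath, which lies in one block, and again $|V(P)|\le s+2$. This proves \ref{pascal}.~\bbox

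\noindent{\bf Proof of \ref{cliques}.}\ \
Let $x=(s/11)^{1/\alpha}$. By \ref{main}, $c(2,s)\ge\max(1,\lfloor x\rfloor)\ge x/2$, which proves the result for $\kappa=2$. Now let $\kappa\ge3$, and let $\varepsilon'$ satisfy the result for $\kappa-1$.
By repeated use of \ref{pascal}, and monotonicity for the last term,
$$c(\kappa,s)\ge c(\kappa-1,s)+c(\kappa-1,s-2)+c(\kappa-1,s-4)+\cdots,$$
where the sum continues while the second argument is positive. In at least $s/4$ of the terms the second argument is at least $s/2$. Therefore
$$c(\kappa,s)\ge \frac{s}{4}\,\varepsilon'\left(\frac s2\right)^{\kappa-3+1/\alpha},$$
and the result follows by induction on $\kappa$. This proves \ref{cliques}.~\bbox

Incidentally, \ref{pascal} and Pascal's identity also give $c(\kappa,2t+1)\ge\binom{\kappa-1+t}{t}$. In particular $c(\kappa,2\kappa-1)\ge 2^{\kappa-1}$,
so the bound in \ref{ss} must be exponential when $\kappa$ and $s$ grow together.

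\section{Covering by stable sets}

The shortcuts in \ref{induction} worked because the set of vertices reachable from a given vertex is closed under certain even steps, and yet has bounded radius. The same device proves \ref{cover}. We need
a theorem of Bollob\'as~\cite{bollobas}:

\begin{thm}\label{bollobas}
For every integer $k\ge4$ there exists $\Delta$ such that, for every $\ell$, some graph with maximum degree at most $\Delta$ has chromatic number at least $k$ and girth more than $\ell$.
\end{thm}

\noindent{\bf Proof of \ref{cover}.}\ \
Let $G,\Delta$ be as in \ref{bollobas}, with $\ell=\max(g,4\Delta^2+1)$. Each vertex shares a neighbour with at most $\Delta^2$ others. So we can greedily choose heights in $\{1,\ldots,\Delta^2+1\}$ such that distinct
vertices with a common neighbour have different heights.

For each $z\in V(G)$, let $A_z$ be the set of all $v$ for which there is a sequence $z=x_0,\ldots,x_t=v$, with $t\ge0$ and strictly increasing heights, in which
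every two consecutive terms have a common neighbour. Every member of $A_z$ is joined to $z$ by a walk of even length at most $2\Delta^2$. If two members of $A_z$ were adjacent, there would be a closed walk of odd length at most
$4\Delta^2+1$, which is impossible. So $A_z$ is stable; and $z\in A_z$.

Let $\mathcal{A}=\{A_z:z\in V(G)\}$. The ends $u,v$ of a three-vertex path have different heights, say with $v$ higher than $u$. Then every set $A_z$ that contains $u$ also contains $v$. This proves \ref{cover}.~\bbox

\section{Conclusion}

We have not determined the order of growth of $c(2,s)$. By \ref{main} it is at least a constant times $s^{1.388}$, while the upper bound that follows from~\cite{agm} is $2^{s^{2+o(1)}}$.
With a linear bound ruled out, the natural replacement for \ref{aravind} is this: is there $\delta>0$ such that every triangle-free coloured graph $G$ has a rainbow induced path with at least $\chi(G)^{\delta}$ vertices?
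We can neither prove nor disprove this, and we have no reason to think that the exponent $\alpha$ is best possible.

Two features of the construction leave special cases of \ref{aravind} untouched. First, the shortcuts create cycles of length four, so we obtain no counterexample of girth at least five.
Second, because of the use of Ramsey's theorem in \ref{sum}, the colourings that we construct have far more colours than necessary, so \ref{main} says nothing about optimal colourings.

\end{document}
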